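\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\En}{E^{\natural}}
\newcommand{\Ef}{\hat{E}}
\newcommand{\scan}{s_{\mathrm{can}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
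\newcommand{\trv}{\mathfrak{t}}
\newcommand{\UR}{\mathsf{U}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Eisenstein--Kronecker series via splittings]{Eisenstein--Kronecker series via splittings of the universal vectorial extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sprang proved that the covariant derivatives of a canonical section of the Poincar\'e bundle are the Eisenstein--Kronecker series, and that a $p$-adic theta function interpolates them. We give short proofs of both theorems by restricting the universal connections to a splitting of the universal vectorial extension. In the first part, this reduces the complex comparison to the Fourier transform of $\partial_{\bar w}(1/w)=\pi\delta_0$. In the second part, it reduces the $p$-adic comparison to a homogeneity argument modulo $p^n$.
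\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma\subseteq\CC$ be a lattice of covolume $\pi A$ and put $\pair{z}{w}:=\exp((z\bar w-w\bar z)/A)$. For integers $k,r\geq0$ and $z,w\notin\Gamma$, the \emph{Eisenstein--Kronecker series} $e^*_{k,r+1}(z,w;\Gamma)$ is the value at $\nu=0$ of the analytic continuation of
\begin{equation}\label{eq_EK}
 \sum_{\gamma\in\Gamma}\frac{(\bar z+\bar\gamma)^k}{(z+\gamma)^{r+1}}\,\frac{\pair{\gamma}{w}}{|z+\gamma|^{2\nu}},\qquad \operatorname{Re}\nu\gg0 .
\end{equation}
We use the normalization $\tilde e_{k,r+1}:=(-1)^{k+r}r!\,A^{-k}e^*_{k,r+1}$.

Katz \cite{Kat76} studied the arithmetic of these series by means of the Gau\ss--Manin connection. Bannai and Kobayashi \cite{BK10} found that they are generated by a theta function of the Poincar\'e bundle. Sprang \cite{Spr19} made this into an algebraic construction in families. He translates the \emph{Kronecker section} of the Poincar\'e bundle by torsion points $s,t$ of coprime orders $N,D>1$, differentiates it with the two universal connections, and evaluates at the origin. The result is a section $E^{k,r+1}_{s,t}$ of a symmetric power of de Rham cohomology, and his main theorem identifies it.

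\begin{thm*}[{\cite[Theorem 4.2]{Spr19}}]
The sections $E^{k,r+1}_{s,t}$ define a geometric nearly holomorphic modular form of level $\Gamma_1(ND)$, weight $k+r+1$ and order $\leq\min(k,r)$. Its Hodge projection is $\tilde e_{k,r+1}(Ds,Nt)$.
\end{thm*}

The proof in \cite{Spr19} is a computation with theta functions which imports three results. One is Katz' formula for the universal connection in terms of the Weierstra\ss\ $\zeta$-function \cite[Theorem C.6]{Kat77}. Another is the generating series \cite[Theorem 1.17]{BK10}, which rests on a theorem of Kronecker and on the continuation of \eqref{eq_EK} by Poisson summation \cite[Ch.~VIII]{Wei76}. The third is the finiteness of the analytic series at the cusps.

Our proof (Theorem \ref{thm_main}) imports none of them. We take the Hodge projection \emph{before} differentiating, which amounts to replacing the universal connections by unitary ones. In a suitable frame these are $\partial_z$ and $\partial_w-\bar z/A$. The Kronecker section becomes a function $K(z,w)$, periodic in $w$, and its residue gives
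\[
 \Big(\partial_{\bar w}+\frac zA\Big)K=\pi\delta_0,\qquad\text{that is,}\qquad K=\sum_{\gamma\in\Gamma}\frac{\pair{\gamma}{w}}{z+\gamma}
\]
as distributions. Termwise differentiation produces $\tilde e_{k,r+1}$. A single summation by parts then supplies the analytic continuation, the pointwise identity and the estimate at the cusps.

The second part treats the other principal result of \cite{Spr19}; see Theorem \ref{thm_padic} and Corollary \ref{cor_moments} below.

\begin{thm*}[{\cite[Theorem 8.1, Corollary 8.2]{Spr19}}]
The $p$-adic Eisenstein--Kronecker series are the moments of the measure attached to the $p$-adic theta function of the translated Kronecker section.
\end{thm*}

The original proof goes through the geometric logarithm sheaves, their comultiplication, their Frobenius structure and a divided power basis \cite[\S\S9--10]{Spr19}. We again project first. The connection coefficient $\alpha$ of the trivialization which defines the theta function then satisfies $\alpha(x,p^ny)=p^n\alpha(p^nx,y)$, and this forces $\alpha=0$.

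The closest later work is that of Kings and Sprang \cite{KS25}, extended to Hilbert modular families in \cite{Gam26}. They construct a cohomology class with values in the completed Poincar\'e bundle of an abelian scheme and compute it by smooth connections and currents, following Levin \cite{Lev00}. The idea of solving a differential equation with a $\delta$-term by Fourier series belongs to this line of work, see also Nori \cite{Nori95}, and the Kronecker function is well known to be a Green kernel. Here we do not complete the bundle before solving the equation, so only one scalar equation occurs. Our results concern elliptic curves only. The two splittings which we use are classical. Their relation to the canonical trivializations of the Poincar\'e bundle is known from the theory of heights, through Mazur--Tate \cite{MT83} and Coleman \cite{Col91}. Lemmas \ref{lem_unitroot} and \ref{lem_horizontal} can be viewed as an integral form of Coleman's comparison with the unit root space.

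\part{Real-analytic Eisenstein series via the unitary splitting}
Let $E/S$ be an elliptic curve with zero section $e$ and formal group $\Ef$. We write $\om:=e^*\Omega^1_{E/S}\subseteq\Hcal:=H^1_{\mathrm{dR}}(E/S)$. Products are taken over $S$, and points have values in arbitrary $S$-schemes.

\section{Nearly holomorphic modular forms}
We recall the geometric definition from \cite{Urb14} and \cite[\S2]{Spr19}. A section of $\Sym^n\Hcal$ has \emph{order $\leq d$} if it lies in $\om^{n-d}\cdot\Sym^d\Hcal$. For $E=\CC/\Gamma$, the \emph{Hodge projection} $\pr_\infty\colon\Sym^n\Hcal\to\om^n$ is given by $\dd z\mapsto\dd z$ and $\dd\bar z\mapsto0$.

Consider the Tate curve $\mathrm{Tate}(q^M)$ over $\ZZ[\frac1M,\zeta_M]((q))$, its $M$-torsion points $\zeta_M^aq^b$, and the basis $\omega_\can$, $u_\can:=\nabla(q\frac{d}{dq})\omega_\can$ of $\Hcal$. All of these are defined over the subring of series which converge for $0<|q|<1$. At $q=e^{2\pi i\tau/M}$ they specialize to $\CC/(\ZZ+\tau\ZZ)$, the points $(a+b\tau)/M$, and
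\begin{equation}\label{eq_Tate}
 \omega_\can=2\pi i\,\dd z,\qquad u_\can=M\,\frac{\dd z-\dd\bar z}{\tau-\bar\tau};
\end{equation}
see \cite[Appendix 1]{Kat73}.

\begin{defin}
A \emph{geometric nearly holomorphic modular form} of level $\Gamma_1(M)$, weight $n$ and order $\leq d$ attaches a section of $\Sym^n\Hcal$ of order $\leq d$ to every elliptic curve with a point of order $M$ over a $\ZZ[\frac1M]$-scheme. It must commute with base change and be \emph{finite at the cusps}: its values $\sum_ja_j(q)\,\omega_\can^{n-j}u_\can^j$ on the Tate curve involve no negative powers of $q$.
\end{defin}

\section{The Kronecker section}
The definitions in this section are those of \cite[\S3]{Spr19}, written on points.

\subsection{The Poincar\'e bundle}
Let $\Delta\subseteq E\times E$ be the kernel of addition. The bundle
\[
 \Po:=\Ocal_{E\times E}\big(\Delta-[e\times E]-[E\times e]\big)\otimes\om^{-1}
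\]
is symmetric and rigidified along both axes, and it identifies $E$ with its dual. We write $\Po_{x,y}$ for its fiber at $(x,y)$. The \emph{Kronecker section} $\scan$ is the rational section $1$ of $\Po\otimes\om$. It has simple poles along the axes and no other poles. If $z$ is a local parameter at $e$, the definition of the rigidifications says that
\begin{equation}\label{eq_scan}
 \scan(x,y)=\frac{z(x+y)}{z(x)z(y)}\;g(x,y)\otimes\dd z|_e
\end{equation}
near the origin, where $g$ is a generator of $\Po$ equal to $1$ on both axes.

Global functions on a product of elliptic curves come from $S$. So there is at most one isomorphism between two line bundles on such a product which respects given trivializations at the origin. We call it \emph{canonical}. Every diagram of canonical isomorphisms commutes. An isogeny $\varphi\colon E\to E'$ with dual $\varphi^\vee$ gives a canonical isomorphism $\Po_{x,\varphi^\vee y}\cong\Po'_{\varphi x,y}$, which respects the rigidifications along the axes. In particular, we have
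\begin{equation}\label{eq_move}
 \Po_{x,my}\cong\Po_{mx,y}\qquad(m\geq1).
\end{equation}

\subsection{Translation by torsion points}\label{sec_translation}
Fix coprime integers $N,D>1$ which are invertible on $S$. Let $s\in E[N](S)$ and $t\in E[D](S)$ be nowhere zero, for instance the two components of a point of order $ND$. From \eqref{eq_move} we get $\Po_{Dx,Ny}\cong\Po_{Nx,Dy}$, and hence the translation operator
\begin{equation}\label{eq_translation}
 \Po_{D(x+s),N(y+t)}\cong\Po_{N(x+s),D(y+t)}=\Po_{Nx,Dy}\cong\Po_{Dx,Ny}.
\end{equation}
It carries $\scan(Dx+Ds,Ny+Nt)$ to a section of $([D]\times[N])^*\Po\otimes\om$. This section is regular near the origin, because $Ds$ and $Nt$ are nowhere zero. As $[D]\times[N]$ is an automorphism of $\Ef\times\Ef$, its restriction there equals $([D]\times[N])^*\kappa_{s,t}$ for a unique
\[
 \kappa_{s,t}\in H^0(\Ef\times\Ef,\Po\otimes\om).
\]

\section{Real-analytic Eisenstein series as Fourier series}

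\subsection{The construction}
We need two standard facts about the universal vectorial extension $\rho\colon\En\to E$; see \cite[Ch.~I]{MM74} and \cite{Col98}.
\begin{enumerate}[label=(U\arabic*)]
\item The points of $\En$ above $y$ are the connections on $\Po|_{E\times y}$. The group law is the tensor product, and $\ker\rho$ is the vector group $\om$. An isogeny $\psi$ lifts to a homomorphism $\psi^\natural$, given by pulling back connections along $\psi^\vee$.
\item The module of invariant differentials on $\En$ is $\Hcal$, compatibly with base change. Under this identification $\rho^*$ is the inclusion of $\om$, and $\psi^\natural$ induces $\psi^*$. Over $\CC$, an invariant differential has the same periods as its class.
\end{enumerate}

The pullback $\Po^\natural$ of $\Po$ to $\En\times\En$ has an integrable connection $\nabla_\dagger$ along the first factor, pulled back from the universal connection on $E\times\En$. Exchanging the factors gives $\nabla_\sharp$ along the second. By (U2), both act on $\Po^\natural\otimes\Sym^\bullet\Hcal$ as $\Sym^\bullet\Hcal$-linear operators of degree one.

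\begin{defin}
For $f\in H^0(\Ef\times\Ef,\Po\otimes\om)$ put
\[
 J^{k,r}(f):=\big(\nabla_\sharp^k\nabla_\dagger^r(\rho\times\rho)^*f\big)(e,e)\in H^0(S,\Sym^{k+r+1}\Hcal).
\]
The \emph{algebraic Eisenstein--Kronecker series} is $E^{k,r+1}_{s,t}:=J^{k,r}(\kappa_{s,t})$.
\end{defin}

\begin{rem*}
This is \cite[Definition 4.1]{Spr19}, where the two copies of $\En$ are called $E^\sharp$ and $E^\dagger$. There the section and the operator are both pulled back along $[D]\times[N]$, which does not change the value at the origin. As in the proof of \cite[Proposition 4.6]{Spr19}, this pullback treats $\om$ and $\Hcal$ as coefficients coming from $S$.
\end{rem*}

\subsection{The comparison theorem}

\begin{thm}\label{thm_main}
Let $N,D>1$ be coprime and let $k,r\geq0$. The rule $(E/S,s,t)\mapsto E^{k,r+1}_{s,t}$ is a geometric nearly holomorphic modular form of level $\Gamma_1(ND)$, weight $k+r+1$ and order $\leq\min(k,r)$. For $E=\CC/\Gamma$ we have
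\[
 \pr_\infty\big(E^{k,r+1}_{s,t}\big)=\tilde e_{k,r+1}(Ds,Nt;\Gamma)\,\dd z^{k+r+1},
\]
where $s$ and $t$ on the right are arbitrary lifts to $\CC$.
\end{thm}

\subsection{The proof of the comparison theorem}
We begin with two lemmas on $J^{k,r}$ which hold for every section $f$.

\begin{lem}\label{lem_order}
The section $J^{k,r}(f)$ has order $\leq\min(k,r)$.
\end{lem}
\begin{proof}
Locally on $S$, choose a basis $\omega,\eta$ of $\Hcal$ with $\omega$ generating $\om$. Trivialize the torsor $\rho$ near $e$, and let $v$ be the resulting fiber coordinate on the second copy of $\En$. By (U1), the universal connection on $E\times\En$ is $\nabla_0+v\omega$, where $\nabla_0$ does not depend on $v$. Thus $\nabla_\dagger^rf=G\,\omega^{r+1}$, where $G$ is a polynomial in $v$ of degree $\leq r$ whose coefficients are sections of $\Po$.

Write $\nabla_\sharp=\omega\nabla'+\eta\nabla''$. The operators $\nabla'$ and $\nabla''$ commute by integrability. The second is the derivative along an invariant vector field tangent to the fibers of $\rho$. Since $\nabla_\sharp$ comes from $\En\times E$, the operator $\nabla''$ acts on $G$ as an $\Ocal_S$-multiple of $\partial_v$. So only the terms with $i\leq\min(k,r)$ survive in
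\[
 \nabla_\sharp^kG=\sum_{i=0}^k\binom ki\,(\nabla')^{k-i}(\nabla'')^iG\cdot\omega^{k-i}\eta^i.\qedhere
\]
\end{proof}

\subsubsection{Restriction to a splitting}
Fix a generator $\omega$ of $\om$ with dual invariant vector field $\partial$. A \emph{splitting} is a homomorphism $\sigma$ with $\rho\circ\sigma=\id$ of one of the following two kinds.
\begin{enumerate}
\item A homomorphism of formal groups $\Ef\to\Ef^\natural$. In this case we put $\pr_\sigma(\eta):=\sigma^*\eta$ for $\eta\in\Hcal$.
\item For $S=\Spec\CC$, a homomorphism of real Lie groups $E(\CC)\to\En(\CC)$. In this case $\pr_\sigma(\eta)$ is the $(1,0)$-part of $\sigma^*\eta$, and we only consider convergent sections $f$.
\end{enumerate}
The form $\sigma^*\eta$ is invariant, so $\pr_\sigma$ maps $\Hcal$ to $\om$. We extend it to symmetric powers. Let $X$ be the covariant derivative along $\partial$ for the connection $\sigma(y)$ on $\Po|_{E\times y}$, with $y$ as a parameter. Symmetrically, let $Y$ be the one for $\sigma(x)$ on $\Po|_{x\times E}$.

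\begin{lem}\label{lem_restriction}
If $f=f_0\otimes\omega$, then $\pr_\sigma\big(J^{k,r}(f)\big)=(Y^kX^rf_0)(e,e)\,\omega^{k+r+1}$.
\end{lem}
\begin{proof}
Let $\mathrm{res}:=(\sigma\times\sigma)^*\otimes\pr_\sigma$. The connection defining $X$ is $(\sigma\times\sigma)^*\nabla_\dagger$. If $\nabla_\dagger F=\sum_iF_i\,\eta_i$ with $\eta_i\in\Hcal$, this connection sends $\mathrm{res}(F)$ to $\sum_i\mathrm{res}(F_i)\,\sigma^*\eta_i$. Contraction with $\partial$ gives
\[
 \mathrm{res}(\nabla_\dagger F)=X(\mathrm{res}\,F)\cdot\omega .
\]
By linearity this also holds for $F$ with coefficients in $\Sym^\bullet\Hcal$. The same is true of $\nabla_\sharp$ and $Y$. Now iterate and evaluate at the origin.
\end{proof}

\subsubsection{The unitary splitting}
Let $E=\CC/\Gamma$ and $\omega=\dd z$. The functions $\pair{\gamma}{\cdot}$ with $\gamma\in\Gamma$ are the characters of $E$. Let $\Lcal$ be the line bundle on $E\times E$ whose points are the classes $[z,w,c]$ of $\CC^3$ modulo
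\[
 (z,w,c)\sim(z+\gamma,\,w+\gamma',\,\pair{w}{\gamma}c),\qquad\gamma,\gamma'\in\Gamma .
\]
The coordinate $e^{z\bar w/A}c$ changes by the holomorphic factor $\exp((z\bar\gamma'+w\bar\gamma+\gamma\bar\gamma')/A)$, so it makes $\Lcal$ a holomorphic bundle. A section is a function $f(z,w)$ with
\[
 f(z+\gamma,w+\gamma')=\pair{w}{\gamma}f(z,w),
\]
and it is holomorphic if it is killed by $\partial_{\bar z}$ and by $\partial_{\bar w}+z/A$.

This is the Appell--Humbert model of $\Po$, written in a unitary frame. To check this, write a non-zero meromorphic section of $\Lcal|_{E\times w}$ in the holomorphic coordinate. It satisfies $g(z+\gamma)=e^{w\bar\gamma/A}g(z)$. Integrate $\dd\log g$ and $z\,\dd\log g$ around a parallelogram spanned by a positively oriented basis $\gamma_1,\gamma_2$ of $\Gamma$. This shows that the divisor of $g$ has degree zero and that its sum is
\[
 \frac{w(\gamma_1\bar\gamma_2-\gamma_2\bar\gamma_1)}{2\pi iA}=-w\pmod\Gamma .
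\]
Hence $\Lcal|_{E\times w}\cong\Ocal([-w]-[e])\cong\Po|_{E\times w}$. Since $\Lcal|_{e\times E}$ is trivial, the seesaw principle gives $\Lcal\cong\Po$. We identify the two bundles so that $[0,0,1]$ is the rigidification.

Write $\scan=K(z,w)\otimes\dd z$. The rigidification along $w=0$ is the constant function $1$. So \eqref{eq_scan} shows that
\begin{equation}\label{eq_residue}
 e^{z\bar w/A}K(z,w)\ \text{ has a simple pole with residue $1$ along $w=0$.}
\end{equation}

\begin{lem}\label{lem_unitary}
There is a splitting $\sigma$ with $\pr_\sigma=\pr_\infty$, $X=\partial_z$ and $Y=\partial_w-\bar z/A$.
\end{lem}
\begin{proof}
A line bundle on $E$ has at most one holomorphic connection with unitary monodromy, because adding $c\,\dd z$ multiplies the monodromy by $\gamma\mapsto e^{-c\gamma}$. The connections
\[
 \dd\ \text{ on }\Lcal|_{E\times w},\qquad \dd+\frac{z\,\dd\bar w-\bar z\,\dd w}{A}\ \text{ on }\Lcal|_{z\times E}
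\]
are flat, preserve the metric $|f|^2$, and have the Cauchy--Riemann operators of $\Lcal$ as their $(0,1)$-parts. So they are the unitary ones.

Let $\sigma(w)$ be the unitary connection on $\Po|_{E\times w}$. It depends smoothly on $w$, and $\sigma$ is a homomorphism by uniqueness. The formulas for $X$ and $Y$ can be read off above. By (U2), the invariant form $\sigma^*\eta$ has the same periods as $\eta\in\Hcal$. Thus it is the combination of $\dd z$ and $\dd\bar z$ which represents $\eta$, and its $(1,0)$-part is $\pr_\infty(\eta)$.
\end{proof}

\begin{cor}\label{cor_derivative}
We have $\pr_\infty\big(E^{k,r+1}_{s,t}\big)=(Y^kX^rK)(Ds,Nt)\,\dd z^{k+r+1}$.
\end{cor}
\begin{proof}
The multiplier and the holomorphic coordinate of $([m]\times[n])^*\Lcal$ depend only on $mn$. So the canonical isomorphisms in \eqref{eq_translation} leave $c$ unchanged. Since $Ns,Dt\in\Gamma$, their composite is
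\begin{align*}
 [D(z+s),N(w+t),c]&\mapsto[N(z+s),D(w+t),c]=[Nz,Dw,\pair{Ns}{Dw}c]\\
 &\mapsto[Dz,Nw,\pair{Ds}{Nw}c].
\end{align*}
Therefore $\kappa_{s,t}=\pair{a}{w}K(z+a,w+b)\otimes\dd z$ with $a=Ds$ and $b=Nt$. The operator $f\mapsto\pair{a}{w}f(z+a,w+b)$ commutes with $X$ and $Y$, because $\partial_w\pair{a}{w}=-(\bar a/A)\pair{a}{w}$. Now apply Lemmas \ref{lem_restriction} and \ref{lem_unitary}.
\end{proof}

\subsubsection{The Fourier expansion}
Put $h(\xi):=\bar\xi^k\xi^{-r-1}$ and $m:=k+2$. For $\lambda\in\Gamma$ let $B_\lambda$ be the difference operator $(B_\lambda h)(\xi):=h(\xi)-h(\xi-\lambda)$.

\begin{lem}\label{lem_abel}\leavevmode
\begin{enumerate}
\item Let $z,w\notin\Gamma$ and choose $\lambda\in\Gamma$ with $\pair{\lambda}{w}\neq1$. Then
\[
 (1-\pair{\lambda}{w})^m\,e^*_{k,r+1}(z,w;\Gamma)=\sum_{\gamma\in\Gamma}(B_\lambda^mh)(z+\gamma)\pair{\gamma}{w},
\]
and the series converges absolutely.
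\item For fixed $(z_1,z_2),(w_1,w_2)\in\RR^2\setminus\ZZ^2$ and $y\geq1$ we have
\[
 e^*_{k,r+1}(z_1+iyz_2,\,w_1+iyw_2;\,\ZZ+iy\ZZ)=O(y^{k+3}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $h_\nu(\xi):=h(\xi)|\xi|^{-2\nu}$. For $\operatorname{Re}\nu\gg0$, shifting the index shows that $(1-\pair{\lambda}{w})^m$ times the series \eqref{eq_EK} equals $\sum_\gamma(B_\lambda^mh_\nu)(z+\gamma)\pair{\gamma}{w}$. The partial derivatives of order $m$ of $h_\nu$ are homogeneous of degree $-r-3-2\nu$. Hence
\begin{equation}\label{eq_estimate}
 |(B_\lambda^mh_\nu)(\xi)|\leq C\,|\lambda|^m|\xi|^{-r-3-2\operatorname{Re}\nu}\qquad\text{for }|\xi|\geq2m|\lambda|,
\end{equation}
where $C=C(k,r,\nu)$ is locally bounded in $\nu$. So the new series converges absolutely and locally uniformly for $\operatorname{Re}\nu>-\frac12$. It provides the analytic continuation, and we may set $\nu=0$.

(b) The numbers $\pair{1}{w}$ and $\pair{iy}{w}$ do not depend on $y$, and one of them is not $1$. So we can use (a) with $\lambda\in\{1,iy\}$. The absolute values of the points $\xi\in z+\Gamma$ do not decrease as $y$ grows. Thus they stay away from $0$, and $\sum|\xi|^{-3}$ stays bounded. It now suffices to show that $(B_\lambda^mh)(\xi)=O(y^{k+3}|\xi|^{-3})$. For $|\xi|\geq2m|\lambda|$ this follows from \eqref{eq_estimate}. Otherwise $\xi,\xi-\lambda,\dots,\xi-m\lambda$ are points of $z+\Gamma$ of size $O(y)$, so that $(B_\lambda^mh)(\xi)=O(y^k)=O(y^{k+3}|\xi|^{-3})$.
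\end{proof}

\begin{prop}\label{prop_fourier}
For $z,w\notin\Gamma$ we have $(Y^kX^rK)(z,w)=\tilde e_{k,r+1}(z,w;\Gamma)$.
\end{prop}
\begin{proof}
Fix $z\notin\Gamma$. The function $K(z,\cdot)$ on $\CC/\Gamma$ is integrable, and it is killed by $\partial_{\bar w}+z/A$ away from $0$. By \eqref{eq_residue} and the formula $\partial_{\bar w}(1/w)=\pi\delta_0$, we get the identity of distributions
\[
 (\partial_{\bar w}+z/A)\,K(z,\cdot)=\pi\delta_0 .
\]
The operator on the left multiplies $\pair{\gamma}{w}$ by $(z+\gamma)/A$. The torus has area $\pi A$, so every Fourier coefficient of $\pi\delta_0$ is $1/A$. Hence the coefficient of $\pair{\gamma}{w}$ in $K(z,\cdot)$ is $1/(z+\gamma)$.

The function $K$ is holomorphic in $z$, and it is $O(1/|w|)$ at $w=0$ locally uniformly in $z$. So we may apply $X=\partial_z$ under the integrals which define these coefficients. The operator $Y$ multiplies $\pair{\gamma}{w}$ by $-(\bar z+\bar\gamma)/A$. Thus the distribution
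\[
 T:=\frac{(-1)^{k+r}A^k}{r!}\;Y^kX^rK(z,\cdot)
\]
has the Fourier coefficients $h(z+\gamma)$.

Given $w\notin\Gamma$, choose $\lambda$ as in Lemma \ref{lem_abel}(a). The distribution $(1-\pair{\lambda}{\cdot})^mT$ has the absolutely summable coefficients $(B_\lambda^mh)(z+\gamma)$, so it is the continuous function given by its Fourier series. Away from $0$, the distribution $T$ is the smooth function obtained by ordinary differentiation. We may therefore evaluate at $w$, and Lemma \ref{lem_abel}(a) gives $T(w)=e^*_{k,r+1}(z,w;\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Each step in the definition of $E^{k,r+1}_{s,t}$ commutes with base change. Lemma \ref{lem_order} bounds the order. Corollary \ref{cor_derivative} and Proposition \ref{prop_fourier} give the Hodge projection.

It remains to consider the cusps. Put $M=ND$ and $n=k+r+1$, and let $\sum_ja_j(q)\,\omega_\can^{n-j}u_\can^j$ be the value on $\mathrm{Tate}(q^M)$ for some choice of $s,t$. Specialize at $\tau=iy$ and apply $\pr_\infty$. By \eqref{eq_Tate} and Lemma \ref{lem_abel}(b), the function
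\[
 \sum_ja_j\big(e^{-2\pi y/M}\big)\,(2\pi i)^{n-j}\Big(\frac{M}{2iy}\Big)^j=\tilde e_{k,r+1}(Ds,Nt;\ZZ+iy\ZZ)
\]
grows at most polynomially as $y\to\infty$. Suppose that the largest pole order of the $a_j$ is $d>0$. Then the left side equals $e^{2\pi dy/M}\big(Q(1/y)+O(e^{-2\pi y/M})\big)$ for a non-zero polynomial $Q$. This grows exponentially, which is a contradiction.
\end{proof}

\part{$p$-adic interpolation via the unit root splitting}

\section{$p$-adic theta functions}\label{sec_theta}
We recall the construction of \cite[\S6]{Spr19}, which follows Norman \cite{Nor86}. Let $R$ be a $p$-adically complete and separated ring, and let $E/R$ be an elliptic curve with an isomorphism $\Ef\cong\widehat{\mathbb G}_m$. Then $E$ has ordinary reduction. The coordinate $T$ of $\widehat{\mathbb G}_m$ gives the generator $\omega=\dd T/(1+T)$ of $\om$. The functions on $\Ef\times\Ef$ form the ring $R[[T_1,T_2]]$, with invariant derivations $\partial_i=(1+T_i)\,\partial/\partial T_i$.

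Let $C_n\cong\mu_{p^n}$ be the connected part of $E[p^n]$. Write $\varphi_n\colon E\to E_n:=E/C_n$ for the quotient and $\Po^{(n)}$ for the Poincar\'e bundle of $E_n$. The dual isogeny $V_n\colon E_n\to E$ is \'etale, so it induces an isomorphism $\hat V_n\colon\Ef_n\to\Ef$. For $x\in C_n$ and $y=V_ny'$ with $y'\in\Ef_n$, let $\trv(x,y)\in\Po_{x,y}$ correspond to $1$ under
\[
 \Po_{x,V_ny'}\cong\Po^{(n)}_{\varphi_nx,y'}=\Po^{(n)}_{e,y'}\cong\Ocal .
\]
This does not depend on $n$, since canonical isomorphisms are compatible with composition and with the rigidifications. Modulo any power of $p$ we have $\Ef=\bigcup_nC_n$. In the limit we obtain a generator $\trv$ of $\Po$ on $\Ef\times\Ef$.

\begin{defin}
The \emph{$p$-adic theta function} of $f\in H^0(\Ef\times\Ef,\Po\otimes\om)$ is the series $\vartheta_f\in R[[T_1,T_2]]$ with $f=\vartheta_f\,\trv\otimes\omega$.
\end{defin}

\section{$p$-adic Eisenstein--Kronecker series as moments}
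Let $N,D>1$ be prime to each other and to $p$. Let $E$ be the universal trivialized elliptic curve of level $\Gamma(N)$ over Katz' ring of generalized $p$-adic modular forms \cite[Ch.~V]{Kat76}, or its base change to any ring $R$ as above. We have the unit root decomposition $\Hcal=\om\oplus\UR$, where $\UR$ is the Frobenius-stable summand on which Frobenius is invertible \cite[Appendix 2]{Kat73}. The $n$-th iterate of Frobenius is $\varphi_n^*$, so
\begin{equation}\label{eq_unitroot}
 \UR\subseteq\varphi_n^*H^1_{\mathrm{dR}}(E_n/R)\qquad\text{for all }n.
\end{equation}
Let $\pr_p\colon\Sym^\bullet\Hcal\to\Sym^\bullet\om$ be induced by the projection along $\UR$.

\begin{thm}\label{thm_padic}
For every $f\in H^0(\Ef\times\Ef,\Po\otimes\om)$ and all $k,r\geq0$ we have
\[
 \pr_p\big(J^{k,r}(f)\big)=(\partial_2^k\partial_1^r\vartheta_f)(0,0)\;\omega^{k+r+1}.
\]
\end{thm}

The proof is given in the next section. Let $s$ be the $N$-torsion section attached to a non-zero $(a,b)\in(\ZZ/N\ZZ)^2$. The $p$-adic Eisenstein--Kronecker series and the theta function of \cite[\S\S7--8]{Spr19} are given by
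\[
 {}_D\mathcal E^{k,r+1}_{(a,b)}\,\omega^{k+r+1}=\sum_{e\neq t\in E[D]}\pr_p\big(E^{k,r+1}_{s,t}\big),\qquad
 {}_D\vartheta_{(a,b)}=\sum_{e\neq t\in E[D]}\vartheta_{\kappa_{s,t}} .
\]
Both sums are formed over a finite \'etale extension which splits $E[D]$, and they descend to $R$. By Amice's theorem there is a unique $R$-valued measure on $\ZZ_p^2$ with
\[
 {}_D\vartheta_{(a,b)}=\int_{\ZZ_p^2}(1+T_2)^x(1+T_1)^y\,\dd\mu^{\mathrm{Eis}}_{D,(a,b)}(x,y).
\]
Taking $f=\sum_{t\neq e}\kappa_{s,t}$ in the theorem, we obtain Sprang's interpolation formula.

\begin{cor}\label{cor_moments}
For all $k,r\geq0$ we have
\[
 {}_D\mathcal E^{k,r+1}_{(a,b)}=\big(\partial_2^k\partial_1^r\,{}_D\vartheta_{(a,b)}\big)(0,0)=\int_{\ZZ_p^2}x^ky^r\,\dd\mu^{\mathrm{Eis}}_{D,(a,b)}(x,y).
\]
\end{cor}

\section{Proof of the $p$-adic theorem}
Since $R$ is $p$-adically separated, it suffices to prove Theorem \ref{thm_padic} modulo each power of $p$. We therefore assume that $p^n=0$ in $R$.

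\begin{lem}\label{lem_unitroot}
There is a splitting $\sigma\colon\Ef\to\Ef^\natural$ with $\pr_\sigma=\pr_p$.
\end{lem}
\begin{proof}
By (U1), the homomorphism $V_n^\natural\colon E_n^\natural\to\En$ acts on the vector subgroups as $\varphi_n^*\colon\om_{E_n}\to\om_E$. This map is zero, because $\varphi_n^*V_n^*=p^n=0$ and $V_n$ is \'etale. So $V_n^\natural$ factors through a homomorphism $\beta\colon E_n\to\En$ which lifts $V_n$, and $\sigma:=\beta\circ\hat V_n^{-1}$ is a splitting.

By (U2), we have $\beta^*\eta=V_n^*\eta$ in $H^1_{\mathrm{dR}}(E_n/R)$ for all $\eta\in\Hcal$. For $\eta\in\UR$ this vanishes by \eqref{eq_unitroot}, since $V_n^*\varphi_n^*=p^n=0$. Thus $\sigma^*$ kills $\UR$. It is the identity on $\om$, because $\rho\circ\sigma=\id$.
\end{proof}

\begin{lem}\label{lem_horizontal}
The covariant derivatives attached to $\sigma$ satisfy $X\trv=Y\trv=0$.
\end{lem}
\begin{proof}
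We show that the isomorphism $\Po_{x,my}\cong\Po_{mx,y}$ of \eqref{eq_move} respects both $\trv$ and the connections. For every $j$, the square of canonical isomorphisms
\[
\begin{tikzcd}
 \Po_{x,mV_jy'}\ar[r]\ar[d] & \Po_{mx,V_jy'}\ar[d]\\
 \Po^{(j)}_{\varphi_jx,my'}\ar[r] & \Po^{(j)}_{m\varphi_jx,y'}
\end{tikzcd}
\]
on $E\times E_j$ commutes. For $x\in C_j$ the lower arrow sends $1$ to $1$. Hence $\trv(x,my)$ corresponds to $\trv(mx,y)$.

The endomorphisms $[m]^\natural$ and $[m]$ of $\En$ agree on the subgroup $\om$ and on the quotient $E$. Their difference is thus a homomorphism from $E$ to a vector group, and so it is zero. Therefore $\sigma(my)=[m]^\natural\sigma(y)$. By (U1), this says that the connection $\sigma(my)$ corresponds to the pullback of $\sigma(y)$ along $[m]$.

Write $X\trv=\alpha\trv$ with $\alpha\in R[[T_1,T_2]]$. Differentiating the two corresponding sections $\trv(x,my)$ and $\trv(mx,y)$ with respect to $x$ gives
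\[
 \alpha(x,my)=m\,\alpha(mx,y).
\]
For $m=p^n$ the right side is zero. Multiplication by $p^n$ on $\widehat{\mathbb G}_m$ is faithfully flat, so $\alpha=0$. The only property of $\trv$ used here is that $\trv(x,my)$ corresponds to $\trv(mx,y)$. This property is symmetric in the two factors, so $Y\trv=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_padic}]
Lemma \ref{lem_horizontal} gives $Y^kX^r(\vartheta_f\trv)=(\partial_2^k\partial_1^r\vartheta_f)\,\trv$, and $\trv(e,e)=1$. Now apply Lemma \ref{lem_restriction} to the splitting of Lemma \ref{lem_unitroot}.
\end{proof}

\end{document}
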